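\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Hyperbolic links and W-like entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that tracing out one component of a non-split link leaves a separable state in every Chern-Simons theory exactly when an annulus with boundary on that component separates the remaining ones. In particular, the conjecture that hyperbolic links have W-like entanglement \cite{BDFKLP} holds with a finite gauge group depending on the link. We also show that it fails for $SU(2)$ at each level. The main tool is a finite quotient of a $3$-manifold group whose commuting pairs carry no unexpected homology classes.
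\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{The entanglement of link states}

Let $L=K_1\cup\cdots\cup K_n$ be a link in $S^3$. Write $M$ for its exterior and $T_i$ for the boundary torus around $K_i$. Chern-Simons theory \cite{Witten} assigns a finite dimensional Hilbert space $V_i$ to $T_i$ and a non-zero vector
\[
\psi_L\in V_1\otimes\cdots\otimes V_n
\]
to $M$. This vector is the \emph{link state}. For the gauge group $SU(2)$ at level $k$, its coordinates are the colored Jones polynomials of $L$ at $q=e^{2\pi i/(k+2)}$, up to a common factor.

By a \emph{theory} we mean the Reshetikhin-Turaev TQFT of a unitary modular category \cite{BK,Turaev}. Examples are $SU(2)$ at level $k$ and Chern-Simons theory with a finite gauge group $G$ \cite{DW,FQ}. We always take the latter untwisted, so that it corresponds to the Drinfeld double of $G$.

The entanglement of link states was first studied in \cite{BFLP,SSW}. It gives a precise setting for Aravind's analogy \cite{Aravind} between removing a component of a link and tracing out a part of a quantum system. A positive operator on a tensor product is \emph{separable} if it is a sum of tensor products of positive operators. For $n\geq 3$, consider the $n$ partial traces
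\begin{equation}\label{eq-partial-traces}
\Tr_{V_c}|\psi_L\rangle\langle\psi_L| \quad\text{on}\quad \bigotimes_{i\neq c}V_i, \qquad c=1,\dots,n.
\end{equation}
We call $\psi_L$ \emph{GHZ-like} if all of them are separable, \emph{W-like} if at least one of them is not, and \emph{strongly W-like} if none of them is.

Balasubramanian, DeCross, Fliss, Kar, Leigh and Parrikar \cite{BDFKLP} proved that the $SU(2)$ states of torus links are GHZ-like. Their $SU(2)$ computations for hyperbolic links led them to the following.

\begin{conjecture}\cite[Section 4]{BDFKLP}\label{conj-W}
The state of a hyperbolic link with at least three components is W-like.
\end{conjecture}

They also suggested that, for non-abelian gauge groups, two complementary sublinks should be unentangled only if the link splits between them \cite[footnote 7]{BDFKLP}. See also \cite{Chun-Bao}.

Later work has enlarged the GHZ-like side of this picture. Balasubramanian and Cummings \cite{BC} proved that fibered links with periodic monodromy are GHZ-like. Angelinos \cite{Angelinos} derived the GHZ form for Seifert fibered pieces and studied further examples through their JSJ decompositions. Torus links with finite gauge groups were considered in \cite{DAZS}. For hyperbolic links, the evidence known to us consists of computations in examples.

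\subsection{W-like and GHZ-like links}

We show that Conjecture \ref{conj-W} is false in each fixed theory, and that it is true in a strong form if the gauge group may depend on the link.

Throughout, $\{1,\dots,n\}=A\sqcup B\sqcup C$ is a partition with $A$ and $B$ non-empty. We write $V_A=\bigotimes_{i\in A}V_i$ and regard
\[
\rho_{AB}=\Tr_{V_C}|\psi_L\rangle\langle\psi_L|
\]
as an operator on the two-fold product $V_A\otimes V_B$. We call $\rho_{AB}$ \emph{distillable} if its compression to the product of some $2$-dimensional subspaces of $V_A$ and $V_B$ has a partial transpose with a negative eigenvalue. A distillable operator is not separable \cite{Peres}, and Bell pairs can be extracted from copies of it \cite{HHH}.

\begin{definition}\label{def-couple}
Two homomorphisms $\pi_1M\rightarrow G$ \emph{agree on $A$} if, for every $i\in A$, their restrictions to $\pi_1T_i$ are conjugate in $G$. A finite group $G$ \emph{couples $A$ and $B$} if there are homomorphisms $\varphi,\varphi':\pi_1M\rightarrow G$ that agree on $C$, such that no homomorphism $\pi_1M\rightarrow G$ agrees with $\varphi$ on $A$ and with $\varphi'$ on $B$.

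If $L$ is non-split, a Seifert piece $S$ of the JSJ decomposition of $M$ \emph{separates $A$ from $B$} if no component of $M\setminus S$ contains both a torus $T_i$ with $i\in A$ and a torus $T_j$ with $j\in B$.
\end{definition}

Our positive results all come from the next proposition.

\begin{proposition}\label{prop-couple}
Let $L$ be non-split. Then some finite group couples $A$ and $B$ in each of the following cases.
\begin{enumerate}[(1)]
\item $C=\emptyset$.
\item $C=\{c\}$, and $T_c$ does not lie in a Seifert piece that separates $A$ from $B$.
\item $L$ is hyperbolic and $|C|<n/2$.
\end{enumerate}
\end{proposition}

If $G$ couples $A$ and $B$, then $\rho_{AB}$ is distillable for the gauge group $G$. This gives the following two theorems.

\begin{theorem}\label{thm-hyperbolic}
For every hyperbolic link $L$ with $n$ components, there is a finite gauge group for which $\rho_{AB}$ is distillable for all partitions with $|C|<n/2$. In particular, if $n\geq3$, then $\psi_L$ is strongly W-like for this gauge group.
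\end{theorem}

\begin{theorem}\label{thm-annulus}
Let $L$ be non-split and $C=\{c\}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\rho_{AB}$ is separable in every theory.
\item There is no finite gauge group for which $\rho_{AB}$ is distillable.
\item Some properly embedded annulus in $M$, bounded by two essential curves on $T_c$, separates $\bigcup_{i\in A}T_i$ from $\bigcup_{j\in B}T_j$.
\end{enumerate}
\end{theorem}

We also obtain a classification of the links that are always GHZ-like, and a proof of the splitting criterion suggested in \cite{BDFKLP} when all finite gauge groups are allowed.

\begin{corollary}\label{cor-GHZ}
Let $L$ be non-split with $n\geq3$. The following are equivalent.
\begin{enumerate}[(i)]
\item In every theory, $\psi_L=\sum_a\lambda_a\, e_a\otimes\cdots\otimes e_a$ for suitable orthonormal bases of $V_1,\dots,V_n$ and scalars $\lambda_a$.
\item $\psi_L$ is GHZ-like for every finite gauge group.
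\item The tori $T_1,\dots,T_n$ lie in a single Seifert piece of $M$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor-split}
Let $L$ be any link and $C=\emptyset$. Then $\psi_L$ is a product vector in $V_A\otimes V_B$ for every finite gauge group if and only if a sphere in $S^3\setminus L$ separates $\bigcup_{i\in A}K_i$ from $\bigcup_{j\in B}K_j$.
\end{corollary}

In Theorem \ref{thm-annulus} and Corollary \ref{cor-GHZ}, the implication (iii)$\Rightarrow$(i) is an application of the Verlinde formula, as in \cite{Angelinos,BC,BDFKLP}. The converse is the new part.

The next theorem shows that the freedom to choose the gauge group is needed.

\begin{theorem}\label{thm-counter}
Let $n\geq 3$.
\begin{enumerate}[(1)]
\item Given finitely many theories, there is a hyperbolic alternating link with $n$ components whose state in each of them is that of the torus link $T(n,n)$, up to unitary maps of the $V_i$. The same is true with the unlink in place of $T(n,n)$.
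\item There is a hyperbolic link with $n$ components for which $\Tr_{V_n}|\psi_L\rangle\langle\psi_L|$ is separable for $SU(2)$ at every level.
\end{enumerate}
\end{theorem}

By (1), Conjecture \ref{conj-W} fails for $SU(2)$ at each level. By (2), its strong form fails for a single link at all levels simultaneously.

\subsection{Toral classes in finite quotients}

All homology and cohomology groups in this paper have coefficients in $\F_2$ unless stated otherwise. A class in $H_2(N)$ is \emph{carried} by $Y\subset N$ if it lies in the image of $H_2(Y)$.

\begin{definition}
For a group $G$, a class in $H_2(G)$ is \emph{toral} if it is the image of the generator of $H_2(\zed^2)$ under some homomorphism $\zed^2\rightarrow G$.
\end{definition}

A homomorphism $\pi_1M\rightarrow G$ gives one toral class for each $T_i$, and these classes add up to zero. So boundary conditions on $A\cup B$ cannot extend over $M$ unless their total class is a sum of $|C|$ toral classes. Finite groups usually have many toral classes. To use this obstruction, we need finite groups that have few.

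\begin{theorem}\label{thm-quotient}
Let $N$ be a closed, orientable, irreducible, aspherical $3$-manifold that is not finitely covered by a torus bundle. Then there are a finite quotient $q:\pi_1N\rightarrow G$ and a linear map $r:H_2(G)\rightarrow H_2(N)$ such that
\begin{enumerate}[(a)]
\item $r\circ q_*$ is the identity of $H_2(N)$,
\item for every toral class $\tau$, the class $r(\tau)$ is zero, or is carried by a single Seifert piece or a single JSJ torus of $N$.
\end{enumerate}
\end{theorem}

We deduce this from the work of Wilton and Zalesskii \cite{WZ10,WZ17,WZ19} on profinite completions, which rests on that of Agol \cite{Agol} and Wise \cite{Wise}. Comparing the second homology of a finite group with the part coming from commuting pairs is the idea behind the Bogomolov multiplier \cite{Bogomolov}. The use of all finite gauge groups together to detect the topology of a $3$-manifold appears in the work of Calegari, Freedman and Walker \cite{CFW}.

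\subsection{Open problems and remarks}

One version of Conjecture \ref{conj-W} is not decided in this paper.

\begin{question}
Fix a hyperbolic link with at least three components. Is its $SU(2)$ state W-like at all sufficiently large levels?
\end{question}

By Theorem \ref{thm-counter}, the threshold would have to depend on the link, and ``W-like'' cannot be replaced by ``strongly W-like''. A positive answer would imply that no such link has the colored Jones polynomials of an unlink. We do not decide the $SU(2)$ analogue of Corollary \ref{cor-split} either.

\begin{remark}
For finite gauge groups there is a statement of this asymptotic kind. Let $G_m$ be the product of all groups of order at most $m$, one from each isomorphism class. The proof of Theorem \ref{thm-hyperbolic} shows that, for each hyperbolic link, its conclusion holds for $G_m$ once $m$ is large.
\end{remark}

\begin{question}
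Is the hypothesis $|C|<n/2$ in Theorem \ref{thm-hyperbolic} necessary?
\end{question}

The group in Theorem \ref{thm-quotient} is found by a compactness argument, which gives no bound on its order.

\begin{question}
How large must the gauge group in Theorem \ref{thm-hyperbolic} be, in terms of the crossing number of $L$? Can it be taken to be a symmetric group?
\end{question}

\subsection{Organization of this paper}
Section \ref{sec-review} lists the facts about link states and profinite completions that we use. Theorem \ref{thm-quotient} is proved in Section \ref{sec-quotient}. In Section \ref{sec-criteria}, we deduce Proposition \ref{prop-couple} and its consequences. Section \ref{sec-counter} contains the proof of Theorem \ref{thm-counter} and does not depend on Sections \ref{sec-quotient} and \ref{sec-criteria}.

\section{Link States and Profinite Completions}\label{sec-review}

\subsection{Link states}
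We refer to \cite{BK,Turaev} for the material in this subsection. A theory assigns a vector $Z(W)$ to a compact oriented $3$-manifold $W$, and $\psi_L=Z(M)$. Gluing of manifolds corresponds to contraction of tensors, up to an overall phase. Overall non-zero factors do not affect any of our statements, and we omit them.

A slope on a torus determines an orthonormal basis of its Hilbert space, indexed by the simple objects $a$ of the category and well defined up to phases. In such bases, the coordinates of $Z(W)$ are the invariants of the corresponding Dehn filling of $W$ with colored cores. For the meridians of $L$, they are the colored invariants of $L$. It follows that the state of a split union is the tensor product of the states of its parts.

Let $P_m$ be a sphere with $m$ holes. In the bases $\{e_a\}$ determined by the slope of the circle factor, the Verlinde formula reads
\begin{equation}\label{eq-Verlinde}
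Z(P_m\times S^1)=\sum_a d_a^{\,2-m}\; e_a\otimes\cdots\otimes e_a,
\end{equation}
where $d_a>0$ is the quantum dimension of $a$.

\subsection{Finite gauge groups}\label{subsec-finite}
For a finite gauge group $G$, the space $V_i$ also has an orthonormal basis indexed by the isomorphism classes of principal $G$-bundles on $T_i$. These are the conjugacy classes $x_i$ of homomorphisms $\pi_1T_i\rightarrow G$. The coordinate $\psi_L(x_1,\dots,x_n)$ counts, with positive weights, the $G$-bundles on $M$ with the given restrictions to the boundary \cite{DW,FQ}. Thus $\psi_L(x_1,\dots,x_n)\geq 0$, and the inequality is strict exactly when some homomorphism $\pi_1M\rightarrow G$ restricts to the class $x_i$ on $T_i$ for every $i$.

For a homomorphism $\chi:\pi_1M\rightarrow G$, write $\chi_*:H_2(M)\rightarrow H_2(G)$ for the induced map. The class $\chi_*[T_i]$ is toral. It depends only on the conjugacy class of $\chi|_{\pi_1T_i}$, because inner automorphisms act trivially on $H_2(G)$. Since $\partial M$ bounds,
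\begin{equation}\label{eq-boundary}
\sum_{i=1}^n\chi_*[T_i]=0.
\end{equation}

\subsection{Profinite completions}
Write $\widehat{\Gamma}$ for the profinite completion of a group $\Gamma$. Cohomology of profinite groups is continuous cohomology.

\begin{theorem}\cite[Theorem 1.9]{WZ19}\label{thm-good}
The fundamental group $\Gamma$ of a closed $3$-manifold is good in the sense of Serre. In particular, $H^2(\widehat{\Gamma})\rightarrow H^2(\Gamma)$ is an isomorphism.
\end{theorem}

\begin{theorem}\cite{WZ10,WZ17,WZ19}\label{thm-WZ}
Let $N$ be as in Theorem \ref{thm-quotient} and $\Gamma=\pi_1N$.
\begin{enumerate}[(1)]
\item If $Y$ is a JSJ piece or a JSJ torus of $N$, then the natural map from $\widehat{\pi_1Y}$ to the closure of $\pi_1Y$ in $\widehat{\Gamma}$ is an isomorphism.
\item A closed abelian subgroup of $\widehat{\Gamma}$ that is not procyclic is conjugate into the closure of $\pi_1Y$, where $Y$ is a Seifert piece or a JSJ torus of $N$.
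\end{enumerate}
\end{theorem}

Part (1) is contained in \cite[Theorem A]{WZ10}. Part (2) combines three statements in \cite{WZ19}. The action of $\widehat{\Gamma}$ on the profinite JSJ tree is acylindrical (Proposition 4.2 there). So the subgroup fixes a vertex (Lemma 3.3). If this vertex corresponds to a hyperbolic piece, the subgroup is conjugate into the closure of a peripheral subgroup of that piece (Proposition 3.1).

\section{Proof of the Finite Quotient Theorem}\label{sec-quotient}

We first find a finite quotient that satisfies condition (a) of Theorem \ref{thm-quotient}. We then pass to a larger quotient to which the unwanted commuting pairs do not lift.

\begin{lemma}\label{lemma-inject}
If $N$ is a closed aspherical $3$-manifold, then there is a finite quotient $\pi_1N\rightarrow G_0$ such that $H_2(N)\rightarrow H_2(G_0)$ is injective.
\end{lemma}

\begin{proof}
Let $\Gamma=\pi_1N$. The space $H^2(N)=H^2(\Gamma)$ is finite dimensional. By Theorem \ref{thm-good}, it is the direct limit of the spaces $H^2(\Gamma/U)$, where $U$ runs over the normal subgroups of finite index. So $H^2(\Gamma/U)\rightarrow H^2(N)$ is onto for some $U$. The dual map is injective.
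\end{proof}

\begin{lemma}\label{lemma-carry}
Let $\Lambda$ be a group, $G_0$ a finite group and $f:\widehat{\Lambda}\rightarrow G_0$ a continuous homomorphism. For any homomorphism $h:\zed^2\rightarrow\widehat{\Lambda}$, the toral class of $f\circ h$ lies in the image of $H_2(\Lambda)\rightarrow H_2(G_0)$.
\end{lemma}

\begin{proof}
By linear duality, it suffices to show that a class $u\in H^2(G_0)$ that pulls back to zero on $\Lambda$ also pulls back to zero on $\zed^2$. Let $E\rightarrow G_0$ be the central extension by $\F_2$ classified by $u$. Since $u$ vanishes on $\Lambda$, the homomorphism $\Lambda\rightarrow G_0$ lifts to $E$. Since $E$ is finite, this lift extends continuously to $\widehat{\Lambda}$. The extension lifts $f$, because the image of $\Lambda$ is dense. Therefore $f\circ h$ lifts to $E$, which means that $u$ vanishes on $\zed^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quotient}]
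Let $\Gamma=\pi_1N$ and choose $G_0=\Gamma/U_0$ as in Lemma \ref{lemma-inject}. Fix a linear left inverse $r_0:H_2(G_0)\rightarrow H_2(N)$ of the induced map. Call a homomorphism $\zed^2\rightarrow G_0$ \emph{admissible} if $r_0$ sends its toral class to zero, or to a class carried by a Seifert piece or a JSJ torus.

We claim that, for every homomorphism $h:\zed^2\rightarrow\widehat{\Gamma}$, the composition $h_0:\zed^2\rightarrow G_0$ is admissible. The closure of the image of $h$ is abelian. Suppose first that it is procyclic. Then $h_0$ factors through a finite cyclic group. The generator of $H_2(\zed^2)$ is the reduction of an integral class, and the second integral homology of a cyclic group vanishes. So the toral class of $h_0$ is zero.

Otherwise we apply Theorem \ref{thm-WZ}. After a conjugation, which does not change the toral class, $h$ takes values in $\widehat{\pi_1Y}$ for a Seifert piece or JSJ torus $Y$. By Lemma \ref{lemma-carry}, the toral class of $h_0$ lies in the image of the composition
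\[
H_2(\pi_1Y)=H_2(Y)\rightarrow H_2(N)\rightarrow H_2(G_0).
\]
Hence $r_0$ sends it to a class carried by $Y$. This proves the claim.

For a normal subgroup $U\subset U_0$ of finite index in $\Gamma$, let $\mathcal{B}_U$ be the set of homomorphisms $\zed^2\rightarrow\Gamma/U$ whose composition with $\Gamma/U\rightarrow G_0$ is not admissible. These finite sets form an inverse system over a directed set. By the claim, the inverse limit is empty. So $\mathcal{B}_U$ is empty for some $U$. Take $G=\Gamma/U$, and let $r$ be the composition of $H_2(G)\rightarrow H_2(G_0)$ with $r_0$. Then (a) holds by the choice of $r_0$, and (b) holds because $\mathcal{B}_U=\emptyset$.
\end{proof}

\section{Proof of the Separability Criteria}\label{sec-criteria}

\subsection{Partial doubles}

In this subsection, $L$ is non-split and $C\neq\emptyset$. So $n\geq 3$, and $M$ is irreducible with incompressible boundary. Let $\overline{M}$ be a second copy of $M$, and write $\overline{Y}\subset\overline{M}$ for the copy of a subset $Y\subset M$.

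\begin{definition}
The \emph{partial double} $X$ is obtained from $M\sqcup\overline{M}$ by gluing $T_c$ to $\overline{T}_c$ by the identity map for every $c\in C$. Its \emph{mixed class} is
\begin{equation}\label{eq-mixed}
\alpha=\sum_{i\in A}[T_i]+\sum_{j\in B}[\overline{T}_j]\in H_2(X).
\end{equation}
A class in $H_2(X)$ is \emph{special} if it is carried by one of the following:
\begin{itemize}
\item a boundary torus or a JSJ torus of $M$ or of $\overline{M}$,
\item a component of $S\cup\overline{S}\subset X$, where $S$ is a Seifert piece of $M$.
\end{itemize}
In particular, $0$ is special.
\end{definition}

\begin{lemma}\label{lemma-double}
There are a homomorphism $q$ from $\pi_1X$ to a finite group $G$ and a linear map $r:H_2(G)\rightarrow H_2(X)$ such that $r\circ q_*=\id$ and $r$ sends every toral class to a special class.
\end{lemma}

\begin{proof}
Let $N$ be the double of $X$ along its whole boundary. It is made of four copies of $M$ glued along incompressible tori. So it is closed, orientable, irreducible and aspherical.

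No Seifert piece of $M$ is a solid torus or $T^2\times I$, since $n\geq3$ and the JSJ family is minimal. None is the twisted $I$-bundle over the Klein bottle, since $S^3$ contains no Klein bottle. Thus each Seifert piece has a hyperbolic base orbifold and a unique fibration up to isotopy. The fundamental group of every piece of $M$ therefore contains a non-abelian free group, and $N$ is not covered by a torus bundle.

Cut $N$ along the copies of the JSJ tori of $M$ and along those gluing tori that lie on hyperbolic pieces. The fibrations match across all the other gluing tori. So each resulting piece is either a copy of a hyperbolic piece of $M$, or a connected Seifert fibered union of copies of one Seifert piece of $M$. Where two Seifert pieces meet, they meet along a copy of a JSJ torus of $M$, and their fibers do not match. This is therefore the JSJ decomposition of $N$; see \cite[Section 1.6]{AFW}.

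Let $q_N$ and $r_N$ be given by Theorem \ref{thm-quotient}, and let $f:N\rightarrow X$ be the folding retraction. Let $q$ be the restriction of $q_N$ to $\pi_1X$ and put $r=f_*\circ r_N$. Then $r\circ q_*=\id$. The map $f$ sends each JSJ torus of $N$ to a boundary torus or JSJ torus of $M$ or $\overline{M}$. It sends each Seifert piece of $N$ into a component of some $S\cup\overline{S}$. So $r$ sends toral classes to special classes.
\end{proof}

\begin{lemma}\label{lemma-obstruction}
If $\alpha$ is not a sum of $|C|$ special classes, then the group $G$ of Lemma \ref{lemma-double} couples $A$ and $B$.
\end{lemma}

\begin{proof}
Compose $q$ with the homomorphisms induced by the two inclusions $M\subset X$ and $M\cong\overline{M}\subset X$. This gives $\varphi,\varphi':\pi_1M\rightarrow G$, each defined up to conjugacy. They agree on $C$, since the two inclusions coincide on every $T_c$ with $c\in C$.

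Suppose that $\chi:\pi_1M\rightarrow G$ agrees with $\varphi$ on $A$ and with $\varphi'$ on $B$. By \eqref{eq-boundary},
\[
q_*\alpha=\sum_{i\in A}\varphi_*[T_i]+\sum_{j\in B}\varphi'_*[T_j]=\sum_{i\in A\cup B}\chi_*[T_i]=\sum_{c\in C}\chi_*[T_c].
\]
The right-hand side is a sum of $|C|$ toral classes. Applying $r$ writes $\alpha$ as a sum of $|C|$ special classes, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Proposition \ref{prop-couple}}

\begin{proof}[Proof of Proposition \ref{prop-couple}]
(1) The double of $M$ along $\partial M$ is closed and aspherical, and it retracts onto $M$. Lemma \ref{lemma-inject} thus gives a homomorphism $\varphi$ from $\pi_1M$ to a finite group such that $\varphi_*$ is injective on $H_2(M)$. Let $\varphi'$ be the trivial homomorphism. If some $\chi$ agreed with $\varphi$ on $A$ and with $\varphi'$ on $B$, then \eqref{eq-boundary} would give $\sum_{i\in A}[T_i]=0$ in $H_2(M)$. But this class has intersection number $1$ with an arc from $T_i$ to $T_j$, where $i\in A$ and $j\in B$.

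(2) By Lemma \ref{lemma-obstruction}, it suffices to show that $\alpha$ is not special. We use the intersection pairing $H_2(X)\times H_1(X,\partial X)\rightarrow\F_2$. For $i\in A$ and $j\in B$, let $\gamma$ be any properly embedded arc in $M$ from $T_i$ to $T_j$. By \eqref{eq-mixed},
\begin{equation}\label{eq-arc}
\alpha\cdot[\gamma]=\alpha\cdot[\overline{\gamma}]=1.
\end{equation}
The arc $\gamma$ misses $\overline{M}$ and the arc $\overline{\gamma}$ misses $M$. So $\alpha$ is carried neither by $M$ nor by $\overline{M}$.

If $\alpha$ is special, it must therefore be carried by $S\cup\overline{S}$ for a Seifert piece $S$ that contains $T_c$. By hypothesis, $S$ does not separate $A$ from $B$. So we can choose $i$, $j$ and $\gamma$ with $\gamma\subset M\setminus S$. Then $\gamma$ misses $S\cup\overline{S}$, which contradicts \eqref{eq-arc}.

(3) By (1), we may assume that $C\neq\emptyset$. Let $\mathcal{T}$ be the set of tori in $X$ that are components of $\partial M$ or of $\partial\overline{M}$. We add subsets of $\mathcal{T}$ modulo $2$. Since $M$ has no JSJ tori and no Seifert pieces, every non-zero special class is the class of a member of $\mathcal{T}$.

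Suppose that $\alpha$ is a sum of $|C|$ special classes. Then it is represented by a subset $E\subset\mathcal{T}$ with $|E|\leq|C|$. It is also represented by
\[
E_0=\{T_i~|~i\in A\}\cup\{\overline{T}_j~|~j\in B\}.
\]
So $E+E_0$ bounds a $3$-chain in a triangulation of $X$ in which the members of $\mathcal{T}$ are subcomplexes. The coefficients of this chain are constant on $M$ and on $\overline{M}$. Hence $E$ is one of
\[
E_0,\qquad E_0+\partial M,\qquad E_0+\partial\overline{M},\qquad E_0+\partial M+\partial\overline{M}.
\]
The cardinalities of these sets are
\[
|A|+|B|,\qquad 2|B|+|C|,\qquad 2|A|+|C|,\qquad |A|+|B|.
\]
All four exceed $|C|$, because $A$ and $B$ are non-empty and $|C|<n/2$. This is a contradiction, and Lemma \ref{lemma-obstruction} applies.
\end{proof}

\subsection{From finite groups to entanglement}

\begin{lemma}\label{lemma-distill}
If $G$ couples $A$ and $B$, then $\rho_{AB}$ is distillable for the gauge group $G$.
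\end{lemma}

\begin{proof}
We use the bases of Subsection \ref{subsec-finite}. Write the coordinates of $\psi_L$ as $\psi(x,y,z)\geq 0$, where $x$, $y$ and $z$ index the bases of $V_A$, $V_B$ and $V_C$. The matrix of $\rho=\rho_{AB}$ is
\[
\rho(x,y;x',y')=\sum_w\psi(x,y,w)\,\psi(x',y',w).
\]

Now let $(x,y,z)$ and $(x',y',z)$ be the boundary restrictions of the homomorphisms $\varphi$ and $\varphi'$ in Definition \ref{def-couple}. Then
\[
\psi(x,y,z)>0,\qquad \psi(x',y',z)>0,\qquad \psi(x,y',w)=0~\text{ for all } w.
\]
In particular, $x\neq x'$ and $y\neq y'$. Compress $\rho$ to the product of the planes spanned by $x,x'$ and by $y,y'$, and transpose the second factor. The principal submatrix with indices $(x,y')$ and $(x',y)$ is
\[
\begin{pmatrix}
\rho(x,y';x,y') & \rho(x,y;x',y')\\
\rho(x',y';x,y) & \rho(x',y;x',y)
\end{pmatrix}.
\]
Its upper left entry is $0$, and its off-diagonal entries are at least $\psi(x,y,z)\psi(x',y',z)>0$. So its determinant is negative, and the partial transpose has a negative eigenvalue.
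\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hyperbolic}]
If $G$ couples $A$ and $B$, then so does $G\times G'$ for any finite group $G'$. Indeed, we may use $(\varphi,1)$ and $(\varphi',1)$, since a homomorphism with the mixed boundary conditions would project to one with values in $G$. For each partition with $|C|<n/2$, choose a group by Proposition \ref{prop-couple}(3). Apply Lemma \ref{lemma-distill} to the product of these groups. If $n\geq3$, the partitions with $|C|=1$ are included, so none of the operators \eqref{eq-partial-traces} is separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-annulus}]
(i)$\Rightarrow$(ii) holds because separable operators are not distillable.

(ii)$\Rightarrow$(iii). By Lemma \ref{lemma-distill} and Proposition \ref{prop-couple}(2), the torus $T_c$ lies in a Seifert piece $S$ that separates $A$ from $B$. There are no Klein bottles and no non-separating tori in $S^3$. So the base orbifold of $S$ is planar, and each component of $M\setminus S$ is attached to $S$ along one torus.

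Give a boundary circle of the base the mark $A$ if, for some $i\in A$, the torus over it is $T_i$ or cuts off a component of $M\setminus S$ containing $T_i$. Define the mark $B$ in the same way. No circle has both marks, and the circle under $T_c$ has neither. Choose a properly embedded arc in the base that has both ends on the circle under $T_c$, avoids the cone points, and separates the circles marked $A$ from those marked $B$. Its preimage in $S$ is the required annulus.

(iii)$\Rightarrow$(i). The annulus separates $M$, and its boundary cuts $T_c$ into two annuli. So a regular neighborhood of its union with $T_c$ is $P_3\times S^1$. Thus
\[
M=M_A\cup(P_3\times S^1)\cup M_B,
\]
where $M_A$ and $M_B$ are attached along one torus each and contain the boundary tori indexed by $A$ and by $B$. By \eqref{eq-Verlinde},
\[
\psi_L=\sum_a d_a^{-1}\,u_a\otimes v_a\otimes e_a,
\]
where $u_a\in V_A$ and $v_a\in V_B$ are the contractions of $Z(M_A)$ and $Z(M_B)$ with $e_a$. The vectors $e_a\in V_c$ are orthonormal. Therefore
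\[
\rho_{AB}=\sum_a d_a^{-2}\,|u_a\rangle\langle u_a|\otimes|v_a\rangle\langle v_a|,
\]
which is separable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-GHZ}]
(i)$\Rightarrow$(ii) follows by taking partial traces.

(ii)$\Rightarrow$(iii). Apply Lemma \ref{lemma-distill} and Proposition \ref{prop-couple}(2) to all partitions with $|C|=1$. We find that each $T_c$ lies in a Seifert piece $S_c$, and that no component of $M\setminus S_c$ contains two of the tori $T_1,\dots,T_n$.

Suppose that $S_i\neq S_c$, and choose a third index $j$. Let $R$ be the closure of the component of $M\setminus S_c$ that contains $T_i$. Then $S_i\subset R$, while $T_c$ and $T_j$ lie in the connected set $M\setminus R$. So $T_c$ and $T_j$ lie in the same component of $M\setminus S_i$, a contradiction.

(iii)$\Rightarrow$(i). Removing neighborhoods of the singular fibers from the Seifert piece leaves $P_m\times S^1$ for some $m\geq n$. We recover $M$ by attaching $m-n$ manifolds, each bounded by a single torus. Contracting \eqref{eq-Verlinde} with their vectors gives (i).
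\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-split}]
If the sphere exists, then $\psi_L$ is a product vector. Conversely, write $L$ as a union of non-split links $L_1,\dots,L_s$ lying in disjoint balls. If each $L_t$ has all its indices in $A$ or all in $B$, we obtain the sphere by tubing together the balls of the first kind. Otherwise some $L_t$ has indices in both sets. By Proposition \ref{prop-couple}(1) and Lemma \ref{lemma-distill}, there is a finite gauge group for which $\psi_{L_t}$ has Schmidt rank at least $2$ across the induced partition. Schmidt rank is multiplicative, so $\psi_L=\psi_{L_1}\otimes\cdots\otimes\psi_{L_s}$ is not a product vector in $V_A\otimes V_B$.
\end{proof}

\section{Construction of the Counterexamples}\label{sec-counter}

\subsection{Alternating braids}

We use the fact that quantum invariants at a root of unity do not see suitable multiples of a full twist. For $SU(2)$, this was exploited by Lackenby \cite{Lackenby}.

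\begin{proof}[Proof of Theorem \ref{thm-counter}(1)]
In a modular category, the twist $\theta$ has finite order \cite{Vafa}; see also \cite[Section 3.1]{BK}. Choose $m\geq1$ with $\theta^m=\id$ in all of the given categories. On $a\otimes b$, the square of the braiding is $\theta_{a\otimes b}\circ(\theta_a\otimes\theta_b)^{-1}$. So the power $\sigma_i^{2m}$ of a braid generator acts as the identity for all colors.

For $\epsilon\in\{0,1\}$, let $L_\epsilon$ be the closure of the pure braid
\[
\left(\sigma_1^{\epsilon+2m}\sigma_2^{\epsilon-2m}\sigma_3^{\epsilon+2m}\cdots\sigma_{n-1}^{\epsilon+(-1)^n2m}\right)^n.
\]
With the blackboard framing, it has the same colored invariants as the closure of $(\sigma_1^\epsilon\cdots\sigma_{n-1}^\epsilon)^n$. This closure is the unlink for $\epsilon=0$ and $T(n,n)$ for $\epsilon=1$. Changes of framing act by unitary maps of the $V_i$. So the states are as claimed.

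The closed braid diagram of $L_\epsilon$ is connected, reduced and alternating. No two of its regions share more than one edge, so it is prime. By Menasco's theorem \cite{Menasco}, such a diagram represents a hyperbolic link or a torus link $T(2,p)$. The second case is excluded because $n\geq3$.
\end{proof}

\begin{remark}
The exterior of $T(n,n)$ is $P_n\times S^1$. So the state of $L_1$ is given by \eqref{eq-Verlinde}. In a non-trivial theory, its partial traces are mixed as well as separable.
\end{remark}

\subsection{Separating pairs of pants}

A hyperbolic link exterior contains no essential annulus. But tensor products of irreducible $SU(2)$ representations are multiplicity free, and so pairs of pants can play the role of the annulus in Theorem \ref{thm-annulus}. Neumann and Reid \cite{NR} used rigid surfaces in a similar way to isolate cusps geometrically.

A compact, connected, orientable $3$-manifold with non-empty boundary is \emph{excellent} if it is irreducible and boundary-irreducible, it is not a ball, and all its properly embedded incompressible annuli and tori are boundary-parallel. We need two results of Myers.

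\begin{theorem}\cite[Theorem 1.1 and Lemma 2.1]{Myers}\label{thm-Myers}
Let $W$ be a compact, connected, orientable $3$-manifold with non-empty boundary.
\begin{enumerate}[(1)]
\item If $\partial W$ contains no sphere, then $W$ contains a knot with excellent exterior.
\item Let $W'$ be obtained by cutting $W$ along a properly embedded two-sided surface $F$, all of whose components have negative Euler characteristic. Suppose that every component of $W'$ is excellent, and that the two copies of $F$ and the closure of their complement in $\partial W'$ are incompressible in $W'$. Then $W$ is excellent.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-counter}(2)]
Let $K_n$ be the unknot, with exterior $D^2\times S^1$. Take three parallel meridian discs of this solid torus. Join the first to the second by a straight tube, and the second to the third by another. The result is a pair of pants that separates the two ends of a slab $D^2\times I$ containing it.

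Place copies $F_1,\dots,F_{n-1}$ of this pair of pants in disjoint slabs, in cyclic order. They cut the solid torus into connected regions $R_1,\dots,R_{n-1}$, where $R_i$ lies between $F_i$ and $F_{i+1}$ and indices are read modulo $n-1$. The boundary of $R_i$ is a surface of genus two, made of two pairs of pants and three annuli.

By Theorem \ref{thm-Myers}(1), there is a knot $K_i\subset R_i$ with excellent exterior. The pairs of pants and annuli above are $\pi_1$-injective in $\partial R_i$. So they are incompressible in that exterior. By Theorem \ref{thm-Myers}(2), the exterior $M$ of $L=K_1\cup\cdots\cup K_n$ is excellent. Its boundary consists of $n\geq3$ tori. So $L$ is hyperbolic by Thurston's theorem \cite{Thurston}.

Fix a level $k$. For $i<n$, use the basis of $V_i$ determined by the meridian. For $V_n$, use the orthonormal basis $\{e_a\}$ determined by the common slope of the curves $\partial F_i$. The coordinate $\psi_L(j_1,\dots,j_{n-1},a)$ is the invariant of the corresponding filling of $M$, with $K_i$ colored by $j_i$ and the last core colored by $a$.

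In this filling, each $F_i$ is capped off to a sphere that meets the last core in three points. The vector space of this marked sphere is $\mathrm{Hom}(\mathbf{1},a\otimes a\otimes a)$, since the colors of $SU(2)$ are self-dual. It has dimension at most $1$. The spheres cut the filling into a cycle of $n-1$ cobordisms, and the $i$-th one involves only the colors $j_i$ and $a$. The invariant is the trace of the composition of the corresponding linear maps. So
\[
\psi_L(j_1,\dots,j_{n-1},a)=\prod_{i=1}^{n-1}u_{i,a}(j_i)
\]
for some vectors $u_{i,a}\in V_i$, which we take to be zero when the dimension above is zero. That is, $\psi_L=\sum_a u_{1,a}\otimes\cdots\otimes u_{n-1,a}\otimes e_a$. Hence
\[
\Tr_{V_n}|\psi_L\rangle\langle\psi_L|=\sum_a~\bigotimes_{i=1}^{n-1}|u_{i,a}\rangle\langle u_{i,a}|
\]
is separable. The link $L$ does not depend on $k$, so this proves the theorem.
\end{proof}

\end{document}
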